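\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Bounded Littlewood identities by truncation]
{A short proof of the bounded Littlewood identities
with fixed number of odd columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huh, Kim, Krattenthaler and Okada found four determinant formulas for sums
of Schur functions over partitions with at most $m$ columns, counted
according to the number of columns of odd length. We prove the four formulas
simultaneously, by showing that they are truncations of Littlewood's
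unbounded identity. The proof consists of one comparison of alternating forms
and a bound on the degree in each variable. It needs no Pfaffians, group
integrals or representation theory. As a by-product we obtain Goulden's
formulas for a fixed number of odd rows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $c(\la)$ be the number of columns of odd length of the partition~$\la$.
A classical identity of Littlewood \cite[Ch.~I, Sec.~5, Example~7]{Mac} states
that
\begin{equation}\label{eq:Littlewood}
  \sum_{\la:\,c(\la)=k}s_\la=\frac{h_k}{\prod_{i<j}(1-x_ix_j)}
  \qquad(k\ge0).
\end{equation}
(The notation is explained in Section~\ref{sec:def}.) Huh, Kim, Krattenthaler
and Okada \cite{HKKO} determined what becomes of this sum when the first part
of $\la$ is bounded. To state their result, put
\[
  f_a=\sum_{i\in\ZZ}e_ie_{i+a},\qquad
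  e=\prod_i(1+x_i),\qquad
  \overline e=\prod_i(1-x_i),\qquad
  \sigma_l(i)=\begin{cases}i,&\text{if $i\le l$,}\\
                           i+1,&\text{if $i>l$.}\end{cases}
\]

\begin{thm}[{\sc Huh, Kim, Krattenthaler and Okada \cite[Theorem~1.3]{HKKO}}]
\label{thm:main}
For an integer $w\ge0$ and an indeterminate $u$, the following identities hold.
\begin{enumerate}
\item[(1)] For the even bound $2w$,
\begin{multline}\label{eq:even+}
  \sum_{\la:\,\la_1\le2w}\bigl(u^{c(\la)}+u^{2w-c(\la)}\bigr)s_\la\\
  =\frac12\sum_{k=0}^{w}\bigl(u^k+u^{2w-k}\bigr)
   \det_{1\le i,j\le w}\bigl(f_{\sigma_{w-k}(i)-j}+f_{\sigma_{w-k}(i)+j-2}\bigr),
\end{multline}
\begin{multline}\label{eq:even-}
  \sum_{\la:\,\la_1\le2w}\bigl(u^{c(\la)}-u^{2w-c(\la)}\bigr)s_\la\\
  =e\,\overline e\sum_{k=0}^{w-1}\bigl(u^k-u^{2w-k}\bigr)
   \det_{1\le i,j\le w-1}\bigl(f_{\sigma_{w-1-k}(i)-j}-f_{\sigma_{w-1-k}(i)+j}\bigr).
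\end{multline}
\item[(2)] For the odd bound $2w+1$,
\begin{multline}\label{eq:odd+}
  \sum_{\la:\,\la_1\le2w+1}\bigl(u^{c(\la)}+u^{2w+1-c(\la)}\bigr)s_\la\\
  =e\sum_{k=0}^{w}\bigl(u^k+u^{2w+1-k}\bigr)
   \det_{1\le i,j\le w}\bigl(f_{\sigma_{w-k}(i)-j}-f_{\sigma_{w-k}(i)+j-1}\bigr),
\end{multline}
\begin{multline}\label{eq:odd-}
  \sum_{\la:\,\la_1\le2w+1}\bigl(u^{c(\la)}-u^{2w+1-c(\la)}\bigr)s_\la\\
  =\overline e\sum_{k=0}^{w}\bigl(u^k-u^{2w+1-k}\bigr)
   \det_{1\le i,j\le w}\bigl(f_{\sigma_{w-k}(i)-j}+f_{\sigma_{w-k}(i)+j-1}\bigr).
\end{multline}
\end{enumerate}
\end{thm}

An empty determinant equals~$1$. The factor $\frac12$ in \eqref{eq:even+} serves
to halve the first column of the matrix, and it has to be omitted when $w=0$,
where there is no such column. For $w=0$, part~(1) then reads $2=2$ and $0=0$.
So only positive bounds require a proof.

Several routes lead to Theorem~\ref{thm:main}. The case $u=0$ is due to Okada
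\cite{Okada}. The proof of the general case in \cite[Section~3]{HKKO} writes the
weights as sub-Pfaffians, applies the minor summation formula, reduces the
resulting Pfaffians to determinants, and ends with row operations that depend on
the case. Alternatively \cite[Section~4]{HKKO}, the theorem can be derived from
Krattenthaler's formula \cite{Kratt} for orthogonal characters of nearly
rectangular shape, which rests on tableaux coming from Lakshmibai--Seshadri
paths. One may also start from the work of Baik and Rains
\cite[Theorems~5.6 and~2.2]{BR}. Using representation theory or Pfaffians, they
express the conjugate sum as an integral over the orthogonal group, and they
evaluate integrals over either component of that group as determinants. Finally,
bounded sums can be computed by induction on the number of variables, as done by
Bressoud \cite{Bressoud} for the unweighted sum, or by Macdonald's partial
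fraction method \cite[Ch.~III, Sec.~5, Example~5]{Mac}, which Jouhet and Zeng
\cite{JZ} applied to a weight generalizing $u^{c(\la)}$. The latter method
assembles a bounded sum in $n$ variables from $2^n$ unbounded ones; see
\cite[Section~2]{FH} for a recent variant.

The purpose of this article is to show that no bounded sum needs to be evaluated
at all. If the bound is $m$, then the right-hand sides in Theorem~\ref{thm:main}
visibly have degree at most $m$ in each variable. It is therefore enough to
determine them up to Schur functions with $\la_1>m$, and to this precision they
turn out to be given by the product in \eqref{eq:Littlewood}. Apart from linear
algebra, we assume only the bialternant formula, the Pieri rule and the branching
rule. The last two are needed only because we include a proof
of~\eqref{eq:Littlewood}.

\medskip
{\sc Overview --- Section~\ref{sec:columns}: odd columns.}
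This section contains the whole proof of Theorem~\ref{thm:main}. The one
determinant identity in it, Lemma~\ref{lem:det}, is not new. In the language of
characters it is the dual Jacobi--Trudi formula for the orthogonal groups (cf.\
\cite{Koike} and \cite[Section~4]{HKKO}). We prove it directly and for all cases
at once, borrowing the idea behind Christoffel's formula for orthogonal
polynomials \cite[Theorem~2.5]{Szego}.

The closest relatives of our key congruence \eqref{eq:key} are the signed Schur
function expansions of King \cite{King} and of Cai, Jiang, Jing, Li and Ye
\cite{CJJLY}. The latter authors expand products of $\prod_{i<j}(1-x_ix_j)$ with
determinants of the above kind by means of vertex operators, and they combine
the outcome with known bounded Littlewood identities. The congruence amounts to
the first terms of such an expansion. Our contribution is the observation that
these terms, which can be read off without computation, already imply the
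bounded identities.

\medskip
{\sc Overview --- Sections~\ref{sec:rows} and~\ref{sec:question}: odd rows, and a
question.}
Let $r(\la)$ be the number of odd parts of~$\la$. In Section~\ref{sec:rows} we
show that another choice of indices in Lemma~\ref{lem:det} yields the following
companion of Theorem~\ref{thm:main}.

\begin{thm}[{\sc Goulden \cite[Theorems~2.4 and~2.6]{Goulden}}]\label{thm:rows}
For integers $w\ge1$ and $k\ge0$, let
$G_k=\det_{1\le i,j\le w}(f_{i+k\delta_{i,w}-j}-f_{i+k\delta_{i,w}+j})$. Then
\[
  \sum_{\substack{\la:\,\la_1\le2w\\ r(\la)=k}}s_\la=G_k
  \qquad\text{and}\qquad
  \sum_{\substack{\la:\,\la_1\le2w+1\\ r(\la)=k}}s_\la=e_kG_0 .
\]
\end{thm}

Section~\ref{sec:question} raises a question on the scope of the method.

\section{Definitions}
\label{sec:def}

We follow \cite[Ch.~I]{Mac}. Thus $s_\la$, $h_k=s_{(k)}$ and $e_k=s_{(1^k)}$ are
the Schur, complete homogeneous and elementary symmetric functions in
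$x_1,x_2,\dots$, and $e_k=0$ for $k<0$. Note that $f_{-a}=f_a$.

Since a monomial involves only finitely many variables, it suffices to prove our
identities in $x_1,\dots,x_n$ for arbitrarily large~$n$. From now on we work in
$\QQ[[x_1,\dots,x_n]]$ with $n\ge1$, and we write
\[
  \Delta=\prod_{1\le i<j\le n}(x_j-x_i),\qquad
  \Pi=\prod_{1\le i<j\le n}(1-x_ix_j).
\]
The element $\Pi$ is invertible in this ring. For $m\ge0$, we let $J_m$ be the
ideal generated by $x_1^{m+n},\dots,x_n^{m+n}$.

If $\la$ has more than $n$ parts, then $s_\la=0$. Otherwise we have the
\emph{bialternant formula}
\begin{equation}\label{eq:bialt}
  \Delta\,s_\la=\det_{1\le i,j\le n}\bigl(x_i^{\,j-1+\la_{n+1-j}}\bigr).
\end{equation}
Write $\mu\prec\la$ if the diagram of $\la$ arises from that of $\mu$ by adding at
most one cell to each column. The \emph{Pieri rule} and the \emph{branching rule}
\cite[Ch.~I, Sec.~5]{Mac} are
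\[
  s_\mu\sum_{k\ge0}h_ku^k=\sum_{\la:\,\mu\prec\la}u^{|\la|-|\mu|}s_\la
  \qquad\text{and}\qquad
  s_\nu(x_1,\dots,x_n,u)=\sum_{\la:\,\la\prec\nu}u^{|\nu|-|\la|}s_\la .
\]

Rows or columns of a matrix that are indexed by a set of integers are always
arranged in increasing order.

\section{A fixed number of odd columns: proof of Theorem~\ref{thm:main}}
\label{sec:columns}

In Subsection~\ref{sec:trunc} we prove \eqref{eq:Littlewood} and explain how a
series of Schur functions is truncated. Subsection~\ref{sec:det} contains the
determinant identity. The two are put together in Subsection~\ref{sec:proof}.

\subsection{Littlewood's identity, and a truncation lemma}
\label{sec:trunc}

The following argument is standard (cf.\ \cite[Proposition~2.2]{Langer}).

\begin{proof}[Proof of \eqref{eq:Littlewood}]
Let $L_n(u)=\sum_\la u^{c(\la)}s_\la(x_1,\dots,x_n)$. For each $\la$ there are
unique partitions $\mu$ and $\nu$ without odd columns such that
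$\mu\prec\la\prec\nu$. They are obtained by shortening, respectively lengthening,
every odd column by one cell, so $|\la|-|\mu|=|\nu|-|\la|=c(\la)$. The Pieri rule
and the branching rule therefore give
\[
  L_n(u)=L_n(0)\sum_{k\ge0}h_ku^k=\frac{L_n(0)}{\prod_{i=1}^n(1-ux_i)}
  \qquad\text{and}\qquad L_{n+1}(0)=L_n(x_{n+1}).
\]
As $L_1(0)=1$, induction yields $L_n(0)=1/\Pi$. Now take the coefficient of~$u^k$.
\end{proof}

\begin{lem}\label{lem:trunc}
Let $P$ be a polynomial of degree at most $m$ in each of $x_1,\dots,x_n$, and let
$\alpha_\la\in\QQ$. If
$\Delta P\equiv\Delta\sum_\la\alpha_\la s_\la\pmod{J_m}$, then
$P=\sum_{\la:\,\la_1\le m}\alpha_\la s_\la$.
\end{lem}

\begin{proof}
Delete on both sides all monomials in which some exponent is at least $m+n$. This
turns the congruence into an equality. Nothing is deleted from $\Delta P$, because
$\Delta$ has degree $n-1$ in each variable. By \eqref{eq:bialt}, the largest
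exponent in every monomial of $\Delta s_\la$ is $\la_1+n-1$. So $\Delta s_\la$ is
untouched if $\la_1\le m$, and it is deleted completely otherwise. It remains to
cancel~$\Delta$.
\end{proof}

\subsection{A determinant lemma}
\label{sec:det}

Fix a bound $m\ge1$ and a sign $\ep=\pm1$. For an integer $a\le m/2$, let
\[
  \phi_a(z)=\gamma_a\,(z^a+\ep z^{m-a}),\qquad\text{where}\quad
  \gamma_a=\begin{cases}1,&\text{if $a<m/2$,}\\ 1/2,&\text{if $a=m/2$.}\end{cases}
\]
Let $d$ be the largest such integer with $\phi_d\ne0$, and write
$\phi_d(z)=z^d\rho(z)$. Then $\rho$ has degree $m-2d$, and the lowest term of
$\phi_a$ is $z^a$ for all $a\le d$. The four identities of
Theorem~\ref{thm:main} correspond to the following data.
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
 & m & \ep & d & \gamma_d & \rho(z) & \prod_i\rho(x_i)\\ \hline
\eqref{eq:even+} & 2w   & +1 & w   & 1/2 & 1     & 1\\
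\eqref{eq:even-} & 2w   & -1 & w-1 & 1   & 1-z^2 & e\,\overline e\\
\eqref{eq:odd+}  & 2w+1 & +1 & w   & 1   & 1+z   & e\\
\eqref{eq:odd-}  & 2w+1 & -1 & w   & 1   & 1-z   & \overline e
\end{array}
\end{equation}
For a set $K$ of $d$ integers, define
\begin{equation}\label{eq:DK}
  D_K=\gamma_d\prod_{i=1}^n\rho(x_i)\cdot
      \det_{a\in K,\ 1\le b\le d}\bigl(f_{a-b}+(-1)^m\ep f_{m-a-b}\bigr).
\end{equation}

\begin{lem}\label{lem:det}
If $\{1-n,2-n,\dots,d\}$ is the disjoint union of $I$ and $K$, where $|I|=n$ and
$|K|=d$, then
\[
  \det_{1\le i\le n,\ a\in I}\bigl(x_i^{n-1}\phi_a(x_i)\bigr)=\Delta\,\Pi\,D_K .
\]
\end{lem}

\begin{proof}
Let $V$ be the space of Laurent polynomials $p(z)$ over $\QQ(x_1,\dots,x_n)$ that
satisfy $p(z)=\ep z^mp(1/z)$ and contain no power of $z$ below $z^{1-n}$. It has
the basis $\phi_{1-n},\dots,\phi_d$, and the coordinate of $p$ along $\phi_a$ is
the coefficient of $z^a$ in~$p$. Put $X=x_1\cdots x_n$ and
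\[
  F(z)=\prod_{i=1}^n(1-x_iz)(1-x_i/z)=\sum_{a\in\ZZ}(-1)^af_az^a .
\]
The Laurent polynomials
\[
  g_b=F\,\phi_b\quad(1\le b\le d)\qquad\text{and}\qquad
  q_j=(z+1/z)^{n-j}\phi_d\quad(1\le j\le n)
\]
have lowest terms $(-1)^nXz^{b-n}$ and $z^{d+j-n}$, respectively. They lie in $V$,
since $F$ and $z+1/z$ are invariant under $z\mapsto1/z$. Hence
$g_1,\dots,g_d,q_1,\dots,q_n$ is another basis of~$V$, whose coordinate matrix is
triangular with determinant $(-1)^{nd}X^d$.

For $p_1,\dots,p_n\in V$, let $A(p_1,\dots,p_n)$ be the determinant whose columns
are the coordinate vectors of $p_1,\dots,p_n,g_1,\dots,g_d$, and let
\[
  B(p_1,\dots,p_n)=\det_{1\le i,j\le n}\bigl(x_i^{n-1}p_j(x_i)\bigr).
\]
Both $A$ and $B$ are multilinear and alternating. Both vanish if some argument is
one of the $g_b$; for $B$ this holds because $F(x_i)=0$. So each of them is
determined by its value at $(q_1,\dots,q_n)$. Moving the last $d$ columns to the
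front, we find $A(q_1,\dots,q_n)=X^d$, while Vandermonde's determinant gives
\[
  B(q_1,\dots,q_n)
  =\prod_{i=1}^n\phi_d(x_i)\prod_{i<j}x_ix_j\bigl(x_i+x_i^{-1}-x_j-x_j^{-1}\bigr)
  =X^d\prod_{i=1}^n\rho(x_i)\cdot\Delta\,\Pi .
\]
Consequently $B=\Delta\,\Pi\prod_i\rho(x_i)\cdot A$.

We evaluate this identity at $(\phi_a)_{a\in I}$. Then $B$ is the left-hand side
of the lemma. In $A$, the first $n$ columns are the unit vectors belonging to~$I$.
The coefficient of $z^a$ in $g_b$, which stands in row $n+a$ and column $n+b$, is
\[
  (-1)^{a+b}\gamma_b\bigl(f_{a-b}+(-1)^m\ep f_{m-a-b}\bigr).
\]
Laplace expansion leaves the minor of these entries with $a\in K$, multiplied by
the sign $\prod_{a\in K}(-1)^a\prod_{b=1}^d(-1)^b$, and this sign cancels the
factors $(-1)^{a+b}$. Finally, $\gamma_1\cdots\gamma_d=\gamma_d$ (also for $d=0$,
as $m\ge1$). Thus $\prod_i\rho(x_i)\cdot A$ takes the value~$D_K$.
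\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We keep $m\ge1$ and $\ep$ as above, and we denote by $S_k$ the sum of the $s_\la$
with $\la_1\le m$ and $c(\la)=k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0\le k\le d$. We apply Lemma~\ref{lem:det} with
\[
  I=\{1-n,\dots,-1\}\cup\{k\}\qquad\text{and}\qquad
  K=K(k)=\{0,\dots,d\}\setminus\{k\}.
\]
For $1-n\le a\le-1$, we have
\[
  x_i^{n-1}\phi_a(x_i)=x_i^{n-1+a}+\ep x_i^{m+n-1-a}\equiv x_i^{n-1+a}\pmod{J_m}.
\]
Modulo $J_m$, the $i$-th row of the matrix in the lemma is therefore
\[
  \bigl(1,\ x_i,\ \dots,\ x_i^{n-2},\ \gamma_k(x_i^{n-1+k}+\ep x_i^{n-1+m-k})\bigr),
\]
and \eqref{eq:bialt} gives
\begin{equation}\label{eq:key}
  \Delta\,\Pi\,D_{K(k)}\equiv\Delta\,\gamma_k\,(h_k+\ep h_{m-k})\pmod{J_m}.
\end{equation}
Dividing by the unit $\Pi$ and using \eqref{eq:Littlewood}, we get
\[
  \Delta\,D_{K(k)}\equiv\Delta\,\gamma_k
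  \Biggl(\,\sum_{\la:\,c(\la)=k}s_\la+\ep\sum_{\la:\,c(\la)=m-k}s_\la\Biggr)
  \pmod{J_m}.
\]
Every $f_a$ has degree at most $2$ in each variable. By \eqref{eq:DK}, the degree
of $D_{K(k)}$ in each variable is thus at most $(m-2d)+2d=m$, and
Lemma~\ref{lem:trunc} yields
\[
  D_{K(k)}=\gamma_k\,(S_k+\ep S_{m-k}).
\]

It only remains to match the notation. By grouping the terms with $c(\la)=k$ and
$c(\la)=m-k$, we obtain
\[
  \sum_{\la:\,\la_1\le m}\bigl(u^{c(\la)}+\ep u^{m-c(\la)}\bigr)s_\la
  =\sum_{k=0}^d\bigl(u^k+\ep u^{m-k}\bigr)\gamma_k(S_k+\ep S_{m-k})
  =\sum_{k=0}^d\bigl(u^k+\ep u^{m-k}\bigr)D_{K(k)} .
\]
(Terms with $c(\la)=m/2$ vanish if $\ep=-1$, and $\gamma_k$ ensures that they are
counted once if $\ep=1$.) In \eqref{eq:DK} we now reverse the order of both the
rows and the columns, that is, we put $a=d+1-\sigma_{d-k}(i)$ and $b=d+1-j$. This
gives
\[
  D_{K(k)}=\gamma_d\prod_{i=1}^n\rho(x_i)\cdot\det_{1\le i,j\le d}
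  \bigl(f_{\sigma_{d-k}(i)-j}+(-1)^m\ep f_{\sigma_{d-k}(i)+j+m-2d-2}\bigr).
\]
The four lines of \eqref{eq:table} turn the last two displays into
\eqref{eq:even+}--\eqref{eq:odd-}.
\end{proof}

\section{A fixed number of odd rows: proof of Theorem~\ref{thm:rows}}
\label{sec:rows}

In this section, which is not needed for Theorem~\ref{thm:main}, we truncate the
row version of \eqref{eq:Littlewood}. It reads \cite[Ch.~I, Sec.~5, Example~8]{Mac}
\begin{equation}\label{eq:Littlewood-rows}
  \sum_{\la:\,r(\la)=k}s_\la=\frac{e_k}{\Pi\,\prod_i(1-x_i^2)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rows}]
We may assume $n\ge k$. In Lemma~\ref{lem:det} take $m=2w+2$ and $\ep=-1$, so that
$d=w$, and choose
\[
  I=\{1-n,\dots,1\}\setminus\{1-k\},\qquad K=\{1-k\}\cup\{2,\dots,w\}.
\]
Reversal of rows and columns shows that $D_K=G_k\prod_i(1-x_i^2)$. For $a\in I$ we
have
\[
  x_i^{n-1}\phi_a(x_i)=x_i^{n-1+a}-x_i^{2w+n+1-a}\equiv x_i^{n-1+a}\pmod{J_{2w}},
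\]
and the exponents $n-1+a$ run through $\{0,\dots,n\}\setminus\{n-k\}$. By
\eqref{eq:bialt}, it follows that
\[
  \Delta\,\Pi\,G_k\prod_i(1-x_i^2)\equiv\Delta\,e_k\pmod{J_{2w}}.
\]
Since $G_k$ has degree at most $2w$ in each variable, the first identity follows
from \eqref{eq:Littlewood-rows} and Lemma~\ref{lem:trunc}, applied with the
bound~$2w$.

For the second identity we use the conjugate Pieri rule: $e_ks_\mu$ is the sum of
the $s_\la$ such that $\la$ arises from $\mu$ by adding $k$ cells in distinct rows.
A given $\la$ arises in this way from a partition $\mu$ with $r(\mu)=0$ exactly
when $r(\la)=k$. In that case $\mu$ is unique, and $\mu_1\le2w$ is equivalent to
$\la_1\le2w+1$. So the second identity is obtained by multiplying the case $k=0$
of the first one by~$e_k$.
\end{proof}

\section{A final question}
\label{sec:question}

The case $u=0$ of Theorem~\ref{thm:main} has analogues for cylindric Schur
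functions \cite{HKKOcyl}. Our argument does not apply to them as it stands,
because Lemma~\ref{lem:trunc} depends on the bialternant formula.

\begin{quest}
Can the identities of \cite{HKKOcyl} be proved by a congruence together with a
degree bound?
\end{quest}

\end{document}
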